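\documentclass{amsart}
\usepackage{a4wide, amssymb, amsmath}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\bB}{\mathbf B}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bU}{\mathbf U}
\newcommand{\bV}{\mathbf V}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{odd}}
\newcommand{\pa}{\partial}
\newcommand{\ve}{\varepsilon}
\let\xto\xrightarrow
\let\xfrom\xleftarrow

\numberwithin{equation}{subsection}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{theor}{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
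\newtheorem{defi}[equation]{Definition}
\newtheorem{exmp}[equation]{Example}
\newtheorem*{quest}{Question}

\begin{document}

\title{The derived category of complex periodic $K$-theory is algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Patchkoria's theorem that $\D(KU_{(p)})$ and $\D(\pi_*KU_{(p)})$ are triangulated equivalent when $p$ is odd. It rests on a formula which expresses a distinguished triangle through its long exact sequence of homotopy groups. The same proof works at the prime $2$ and for $KU$ itself.
\end{abstract}

\subjclass[2020]{55P42, 55P43, 18G80}
\keywords{$K$-theory, module spectrum, triangulated category, universal coefficient theorem}

\maketitle

\section{Introduction}

A module over the complex periodic $K$-theory spectrum $KU$ is determined up to equivalence by its homotopy groups. After splitting source and target into even and odd parts, a homotopy class of module maps amounts to a homomorphism together with an extension class. This picture is due to Bousfield \cite{B85, B90} and Wolbert \cite{W98}. Differential graded modules over $\pi_*KU=\Z[u,u^{-1}]$ have the same description, so the derived categories $\D(KU)$ and $\D(\pi_*KU)$ are equivalent; see also Greenlees \cite[4.3.2]{G99}. Such an equivalence is also given by Franke's functor \cite{F96, Pat12}. None of these equivalences is induced by Quillen equivalences, so it is not evident that they respect mapping cones.

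Recall that an equivalence $F$ between triangulated categories, equipped with a \emph{suspension isomorphism} $\alpha\colon F\Sigma\cong\Sigma F$, is \emph{triangulated} if $(Ff,Fg,\alpha\circ Fh)$ is a distinguished triangle whenever $(f,g,h)$ is. Patchkoria \cite{Pat17} raised the following problem.

\begin{quest}
Can the known equivalence between $\D(\pi_*KU)$ and $\D(KU)$ be made triangulated?
\end{quest}

The main theorem of \cite{Pat17} says that it can after localization at an odd prime. The integral and $2$-local cases are left open there, and we are not aware of a later solution. We treat all cases by one argument.

\begin{theor}\label{theo1}
Let $R$ be $KU$, or $KU_{(p)}$ for any prime $p$. Then $\D(R)$ and $\D(\pi_*R)$ are triangulated equivalent. In fact, every equivalence of categories $F\colon\D(\pi_*R)\to\D(R)$ with $\pi_*\circ F\cong H_*$, for instance Franke's functor, is triangulated for a suitable suspension isomorphism.
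\end{theor}

The first assertion is a special case of the next result, which follows from Theorem \ref{general}.

\begin{theor}\label{theo2}
Let $R$ be an $A_\infty$-ring spectrum whose homotopy ring is concentrated in even degrees and has graded global dimension at most one. Then $\D(R)$ and $\D(\pi_*R)$ are triangulated equivalent.
\end{theor}

In \cite{Pat17} this is proved when $\pi_*R$ is concentrated in degrees divisible by some $N\geq4$, by extending Franke's functor to a partial morphism of derivators. That covers $KO_{(p)}$ for odd $p$, and $KU_{(p)}$ is then reached by Galois descent and a comparison of suspension isomorphisms. The later solution of Franke's conjecture by Patchkoria and Pstr\k{a}gowski \cite{PP} gives an equivalence of homotopy $(N-1)$-categories. For $N\geq3$ this yields a triangulated equivalence by \cite[Appendix B]{Pst}, but for $KU_{(p)}$ one has $N=2$. A non-periodic analogue of Theorem \ref{theo2} is due to Hubery \cite{Hub}. His proof is an induction on the amplitude of bounded objects, which is not available here.

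Theorem \ref{theo1} shows that $\D(KU)$ is algebraic. By \cite{BJS, DEKM} the bootstrap class of $C^*$-algebras embeds in $\D(KU)$ as a full triangulated subcategory. It is therefore algebraic too, which answers a question in \cite{Ben, Mah}.

\subsection*{Methods of the proofs}
We compute the distinguished triangles. The long exact sequence of a triangle has a resolution of length one by sums of six elementary complexes. Realizing this resolution builds the triangle from split triangles by attaching six cones. The even part of any one vertex involves only two of the cones, and this allows us to read off the three maps of the triangle. The resulting formula depends only on the ring $\pi_*R$, which proves Theorem \ref{theo2}. We use no derivators, obstruction theory, real $K$-theory or descent. Section \ref{secKU} is needed only for the second assertion of Theorem \ref{theo1}.

Several ingredients are borrowed. Section \ref{secprel} is the classical theory of \cite{B85, W98, G99}. Length one resolutions of exact periodic complexes come from the universal coefficient theorems of Bonkat \cite{Bon} and Meyer and Nest \cite{MN}. Studying triangles through the category of arrows is the point of view of \cite{F96, Pat17}, and our six cones are attached in the cyclic pattern of Franke's crown diagrams. The new step is the formula of Proposition \ref{formula}.

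\section{Preliminaries}\label{secprel}

\subsection{Graded homological algebra}
Throughout, $\Lambda$ is a graded ring concentrated in even degrees, and a module is a graded right $\Lambda$-module. We assume that $\Lambda$ has graded global dimension at most one, that is, submodules of projective modules are projective. The shift is $M[1]_j=M_{j-1}$. Every module splits naturally as $M=M_\ev\oplus M_\od$, and there are no nonzero homomorphisms or extension classes between modules of opposite parity.

\subsection{Stable $\infty$-categories and triangulated categories}\label{setting}
Let $\C$ be a stable $\infty$-category \cite[Section 1.1]{HA} with coproducts. Write $[X,Y]$ for morphisms in the triangulated category $\Ho(\C)$. We assume given a compact generator $S$ of $\Ho(\C)$ and an isomorphism $[S,S]_*\cong\Lambda$, and we put $\pi_*X=[S,X]_*$.

The two examples that matter are modules over a ring spectrum $R$ with $\pi_*R=\Lambda$, where $\Ho(\C)=\D(R)$, and differential graded $\Lambda$-modules, where $\Ho(\C)=\D(\Lambda)$ and $\pi_*=H_*$. The choice of sign in the definition of distinguished triangles is immaterial, since it can be absorbed into a suspension isomorphism.

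The functor $\pi_*$ is homological, reflects isomorphisms and turns $\Sigma$ into $[1]$. Every projective module has the form $\pi_*P$, and
\begin{equation}\label{proj}
\pi_*\colon[P,Y]\xto{\ \cong\ }\Hom(\pi_*P,\pi_*Y)\qquad\text{whenever $\pi_*P$ is projective.}
\end{equation}
These standard facts are clear for free modules. They pass to retracts because idempotents split in $\Ho(\C)$; see \cite[Proposition A.4]{BKS04}.

\subsection{The universal coefficient theorem}
A morphism $t\colon X\to Y$ is a \emph{ghost} if $\pi_*t=0$. A distinguished triangle on $t$ then gives an extension
\[0\to\pi_*Y\to\pi_*\Cone(t)\to\pi_*X[1]\to0,\]
whose class we denote by $[t]$.

\begin{lem}\label{uct}
{\rm(i)} Every module has the form $\pi_*X$, and every homomorphism $\pi_*X\to\pi_*Y$ is induced by a morphism.

{\rm(ii)} The map $t\mapsto[t]$ is an isomorphism from the group of ghosts $X\to Y$ to $\Ext^1(\pi_*X[1],\pi_*Y)$. It is natural in $X$ and $Y$, and $[\Sigma t]=-[t][1]$.
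\end{lem}

\begin{proof}
To realize a module, realize a projective resolution of length one by \eqref{proj} and take the cone. Given $X$, choose $P\to X$ which is surjective on $\pi_*$, with $\pi_*P$ projective. The distinguished triangle $B\to P\to X\xto{\delta}\Sigma B$ induces a projective resolution of $\pi_*X$. Apply \eqref{proj} to the exact sequence
\[[\Sigma P,Y]\to[\Sigma B,Y]\to[X,Y]\to[P,Y]\to[B,Y].\]
This proves (i). It also shows that the ghosts are the composites $\omega\delta$, and that they form the cokernel of the first map, which is $\Ext^1(\pi_*X[1],\pi_*Y)$.

The class $[t]$ is natural because commutative squares extend to morphisms of triangles. The class $[\delta]$ is that of the shifted resolution, so $[\omega\delta]$ is its pushout along $\pi_*\omega$. Hence the isomorphism just found is $t\mapsto[t]$. Finally, if $(t,g,h)$ is distinguished, then so is $(\Sigma t,\Sigma g,-\Sigma h)$.
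\end{proof}

\subsection{Bousfield's category}
Let $\B$ be the category whose objects are the modules, with morphisms and composition
\[\B(M,N)=\Hom(M,N)\oplus\Ext^1(M[1],N),\qquad(b,y)\circ(a,x)=(ba,\ b_*x+a[1]^*y).\]
Define a suspension on $\B$ by $\Sigma M=M[1]$ and $\Sigma(a,x)=(a[1],-x[1])$.

For each module $M$ which is even or odd, choose an object $G(M)$ and an identification $\pi_*G(M)=M$. By Lemma \ref{uct}, a homomorphism between modules of the same parity has exactly one realization. Thus $G$ is a functor on even modules and on odd modules. Put
\[\Phi(M)=G(M_\ev)\oplus G(M_\od),\qquad\Phi(a,x)=\big(G(a_\ev)\oplus G(a_\od)\big)+t_x,\]
where $t_x$ is the ghost with class $x$. Let $\sigma\colon\Phi(M[1])\to\Sigma\Phi(M)$ be the sum of the unique isomorphisms $G(M_\ev[1])\to\Sigma G(M_\ev)$ and $G(M_\od[1])\to\Sigma G(M_\od)$ which induce the identity.

\begin{prop}\label{bous}
The functor $\Phi\colon\B\to\Ho(\C)$ is an equivalence, and $\sigma\colon\Phi\Sigma\cong\Sigma\Phi$ is natural.
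\end{prop}

\begin{proof}
Naturality of $[t]$ shows that a composite of two ghosts vanishes and that $\Phi$ is a functor. It is fully faithful by Lemma \ref{uct}(ii). It is essentially surjective by Lemma \ref{uct}(i), since $\pi_*$ reflects isomorphisms. The map $\sigma$ is natural for morphisms $(a,0)$ by uniqueness of realizations, and for morphisms $(0,x)$ by the formula for $[\Sigma t]$.
\end{proof}

\section{Periodic complexes and the category of arrows}

In this section we resolve long exact sequences and realize the resolutions by arrows of $\C$.

\subsection{Cell resolutions}
A \emph{periodic complex} $M$ is a cochain complex of modules $\pa\colon M^n\to M^{n+1}$, $n\in\Z$, with $M^{n+3}=M^n[1]$ and $\pa^{n+3}=\pa^n[1]$. Morphisms are required to be periodic as well. We call $n$ the \emph{position}, to distinguish it from the internal degree. An \emph{$n$-cell} is a periodic complex of the form
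\[\cdots\to0\to P^n\xto{\ \cong\ }P^{n+1}\to0\to P^n[1]\xto{\ \cong\ }P^{n+1}[1]\to0\to\cdots\]
with $P^n$ even and projective. This notion depends only on $n$ modulo $6$. A morphism from an $n$-cell $P$ to $M$ is the same as a homomorphism $P^n\to M^n$.

\begin{lem}\label{res}
For every exact periodic complex $M$ there is a short exact sequence
\[0\to B\to P\to M\to0,\qquad B=\bigoplus_{n\in\Z/6}B_n,\qquad P=\bigoplus_{n\in\Z/6}P_n,\]
in which $B_n$ and $P_n$ are $n$-cells.
\end{lem}

\begin{proof}
For $0\leq n\leq5$ choose an $n$-cell $P_n$ and a surjection $P_n^n\to M^n_\ev$. By periodicity the resulting map $P\to M$ is surjective. Its kernel $B$ is exact, and the modules $\pa B^n\subset P^{n+1}$ are projective. So the cycles in $B^n$ have a projective complement $C^n$, which we may choose with $C^{n+3}=C^n[1]$. Then $B^n=\pa C^{n-1}\oplus C^n$, and we let $B_n$ be the $n$-cell generated by $C^n_\ev$.
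\end{proof}

We call such a sequence a \emph{cell resolution} of $M$. Its even part in position $n$ is the projective resolution
\begin{equation}\label{evenres}
0\to B_{n-1}^n\oplus B_n^n\to P_{n-1}^n\oplus P_n^n\to M^n_\ev\to0.
\end{equation}
In particular $B_n$ maps into $P_{n-1}\oplus P_n$. We write $e\colon B_n\to P_{n-1}$ for the first component.

\subsection{Realizing cell resolutions}\label{realizing}
Let $\C^{[1]}$ be the stable $\infty$-category of arrows in $\C$. For an object $\bX=(f\colon X\to Y)$, denote the distinguished triangle $X\to Y\to\Cone(f)\to\Sigma X$ by
\[\bX^0\xto{\ \pa\ }\bX^1\xto{\ \pa\ }\bX^2\xto{\ \pa\ }\bX^3,\]
and call it the \emph{triangle of} $\bX$. Up to isomorphism, all distinguished triangles arise in this way. Extend the notation to all $n\in\Z$ by $\bX^{n+3}=\Sigma\bX^n$ and $\pa^{n+3}=\Sigma\pa^n$, suppressing the isomorphism $\Sigma\Sigma^{-1}\cong1$. The functors $\bX\mapsto\bX^n$ are exact and the maps $\pa$ are natural. The modules $\pi_*\bX^n$ form an exact periodic complex $\pi_*\bX$.

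The functor $\bX\mapsto\bX^n$ has a left adjoint $D_n$, given by
\[D_{-1}X=(X\to0),\qquad D_0X=(X\xto{1}X),\qquad D_1X=(0\to X),\qquad D_{n+3}=D_n\Sigma^{-1}.\]
We have $(D_nX)^{n-1}=0$ and $(D_nX)^n=X$. Conversely, if $\bX^{n-1}=0$, then the counit $D_n\bX^n\to\bX$ is an isomorphism. Every $n$-cell has the form $\pi_*\bP$ with $\bP=D_nX$ and $\pi_*X$ projective. For such $\bP$, adjunction and \eqref{proj} give
\begin{equation}\label{cellmaps}
[\bP,\bY]\cong\Hom(\pi_*\bP,\pi_*\bY).
\end{equation}

Now take a cell resolution of $M$. Realize its cells by arrows $\bB_n$ and $\bP_n$, and realize the inclusions $B_n\to P_{n-1}\oplus P_n$ by maps $\varphi_n\colon\bB_n\to\bP_{n-1}\oplus\bP_n$ in $\C^{[1]}$. For $J\subset\Z/6$ put
\[\bX_J=\Cone\Big(\bigoplus_{j\in J}\bB_j\longrightarrow\bigoplus_{j\in J\cup(J-1)}\bP_j\Big),\qquad\bX=\bX_{\Z/6}.\]
The map here is $\bigoplus_{j\in J}\varphi_j$ followed by the fold map. Both are functorial for inclusions of subsets $J$, and hence so is $\bX_J$.

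\begin{lem}\label{real}
We have $\pi_*\bX\cong M$, and every arrow $\bY$ with $\pi_*\bY\cong M$ is isomorphic to $\bX$.
\end{lem}

\begin{proof}
The first claim holds because $B\to P$ is injective with cokernel $M$. By \eqref{cellmaps}, the surjection $P\to M\cong\pi_*\bY$ is realized by a morphism $\bigoplus\bP_n\to\bY$ which vanishes on $\bigoplus\bB_n$. Any extension of it to $\bX$ induces an isomorphism on $\pi_*$.
\end{proof}

\subsection{The cone of a map between neighbouring cells}
We need one computation in $\C^{[1]}$. The value of the sign in it will play no role.

\begin{lem}\label{sign}
For each $n\in\Z$ there is a sign $\ve_n$, independent of $\C$, with the following property. Let $\bB\xto{e}\bP\to\bQ\to\Sigma\bB$ be a distinguished triangle in $\Ho(\C^{[1]})$ with $\bB^{n+1}=0$ and $\bP^n=0$. Then the composite
\[c(e)\colon\ \Sigma\bB^{n-1}\xto[\cong]{\Sigma\pa}\Sigma\bB^n\xfrom[\cong]{}\bQ^n\xto{\ \pa\ }\bQ^{n+1}\xfrom[\cong]{}\bP^{n+1}\xto[\cong]{\pa}\bP^{n+2}=\Sigma\bP^{n-1}\]
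equals $\ve_n\,\Sigma e^{n-1}$.
\end{lem}

\begin{proof}
Both $c(e)$ and $\Sigma e^{n-1}$ make sense in any stable $\infty$-category and are preserved by exact functors. Both are natural in $e$, since commutative squares extend to morphisms of triangles.

We may write $\bB=D_{n-1}X$ and $\bP=D_{n-2}Y$. Let $u_X\colon D_{n-1}X\to D_{n-2}X$ be adjoint to the isomorphism $\pa\colon X\to(D_{n-2}X)^{n-1}$. By adjunction, $e=D_{n-2}(f)\circ u_X$ for some $f\colon X\to Y$. By naturality it is therefore enough to treat $e=u_X$. The exact functor $-\wedge X$ from finite spectra to $\C$ reduces this further to the case where $X$ is the sphere spectrum.

In that case $e^{n-1}$ is invertible, so $\bQ^{n-1}=0$ and $\pa\colon\bQ^n\to\bQ^{n+1}$ is invertible. Thus $c(e)$ and $\Sigma e^{n-1}$ are two equivalences between the same two spheres, and they agree up to a sign $\ve_n$.
\end{proof}

\section{Triangulated structures}

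We now write down a class of triangles in $\B$ and show that $\Phi$ carries it to the distinguished triangles.

\subsection{Constructing distinguished triangles}
Fix a cell resolution of an exact periodic complex $M$. Let $w^n$ be the homomorphism
\[(B_{n-1}^n\oplus B_n^n)[1]\xto{\mathrm{pr}}B_{n-1}^n[1]\xfrom[\cong]{\pa}B_{n-1}^{n-1}[1]\xto{\ e\ }P_{n-2}^{n-1}[1]=P_{n-2}^{n+2}\xfrom[\cong]{\pa}P_{n-2}^{n+1}\to M^{n+1}.\]
Pushing out the shift of \eqref{evenres} along $w^n$ gives a class $x^n\in\Ext^1(M^n_\ev[1],M^{n+1})$. We obtain morphisms
\[\theta^n=(\pa,\ \ve_nx^n)\colon M^n_\ev\longrightarrow M^{n+1}\qquad\text{in }\B.\]

\begin{defi}
The \emph{standard triangle} of the cell resolution is the triangle $M^0\to M^1\to M^2\to M^3=\Sigma M^0$ in $\B$ whose maps are
\[(\theta^n,\ \Sigma\theta^{n-3})\colon\ M^n=M^n_\ev\oplus M^{n-3}_\ev[1]\longrightarrow M^{n+1},\qquad n=0,1,2.\]
\end{defi}

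This definition does not involve $\C$.

\begin{prop}\label{formula}
Let $\bX$ be the arrow built from the cell resolution in Subsection \ref{realizing}. Then the triangle of $\bX$ is isomorphic to the image of the standard triangle under $(\Phi,\sigma)$.
\end{prop}

\begin{proof}
We first split the objects $\bX^n$. Put $E^n=(\bX_{\{n-1,n\}})^n$ and let $i^n\colon E^n\to\bX^n$ be the canonical map. Since $\bP_{n-2}^n=0$, there is a distinguished triangle
\[\bB_{n-1}^n\oplus\bB_n^n\to\bP_{n-1}^n\oplus\bP_n^n\to E^n\xto{\ \delta\ }\Sigma(\bB_{n-1}^n\oplus\bB_n^n),\]
and it realizes \eqref{evenres}. So $i^n$ induces the inclusion $M^n_\ev\subset M^n$. Identify $E^n$ with $G(M^n_\ev)$ and $\Sigma E^{n-3}$ with $G(M^n_\od)$ by the unique isomorphisms inducing the identity. This gives isomorphisms
\[\psi^n=(i^n,\ \Sigma i^{n-3})\colon\Phi(M^n)\longrightarrow\bX^n\]
which induce the identity of $M^n$. The arrow $\bX_{\{n-1,n\}}$ depends only on $n$ modulo $6$. Hence $i^{n+3}=\Sigma^2i^{n-3}$, and therefore
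\begin{equation}\label{period}
\psi^{n+3}=\Sigma\psi^n\circ\sigma.
\end{equation}

Next we compute $\pa\circ i^n$. Write $\bU=\bX_{\{n\}}$ and $\bV=\bX_{\{n-1,n\}}$, so that $E^n=\bV^n$. Let $\bQ$ be the cone of the first component $e\colon\bB_{n-1}\to\bP_{n-2}$ of $\varphi_{n-1}$. As cones commute with each other, there is a cofibre sequence
\[\bU\to\bV\to\bQ\]
whose second map is induced by the projections onto $\bB_{n-1}$ and $\bP_{n-2}$. The composite $\bP_{n-2}\to\bV\to\bQ$ is invertible in position $n+1$, because $\bB_{n-1}^{n+1}=0$. Consequently
\[\bV^{n+1}=\bU^{n+1}\oplus\bP_{n-2}^{n+1},\]
and the second projection is $\bV^{n+1}\to\bQ^{n+1}\cong\bP_{n-2}^{n+1}$.

Split $\pa\colon E^n\to\bV^{n+1}$ into its two components and compose with $\bV^{n+1}\to\bX^{n+1}$. Since $\{n\}\subset\{n,n+1\}$, the map $\bU^{n+1}\to\bX^{n+1}$ factors through $i^{n+1}$. We obtain
\[\pa\circ i^n=i^{n+1}\circ a+t,\]
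where $a$ is some morphism $E^n\to E^{n+1}$ and $t$ is the composite
\[E^n\to\bQ^n\xto{\ \pa\ }\bQ^{n+1}\cong\bP_{n-2}^{n+1}\to\bX^{n+1}.\]
The map $E^n\to\bQ^n\cong\Sigma\bB_{n-1}^n$ is $\delta$ followed by the projection. So Lemma \ref{sign} says that $t=\ve_n\,\omega\delta$ for a morphism $\omega$ with $\pi_*\omega=w^n$. Thus $t$ is the ghost with class $\ve_nx^n$. It follows that $\pi_*a=\pa$, and this forces $a=G(\pa)$ because the source and target of $a$ are even. We have shown that
\[\pa\circ i^n=\psi^{n+1}\circ\Phi(\theta^n)\qquad\text{for all }n.\]

Suspending this equation for $n-3$ and using \eqref{period} gives $\pa\circ\Sigma i^{n-3}=\psi^{n+1}\circ\Phi(\Sigma\theta^{n-3})$. Together the two equations read $\pa\circ\psi^n=\psi^{n+1}\circ\Phi(\theta^n,\Sigma\theta^{n-3})$. By \eqref{period} with $n=0$, the triple $(\psi^0,\psi^1,\psi^2)$ is the required isomorphism of triangles.
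\end{proof}

\subsection{Preserving distinguished triangles}

\begin{theo}\label{general}
Let $\C$ be as in Subsection \ref{setting}. A triangle in $\Ho(\C)$ is distinguished if and only if it is isomorphic to the image of a standard triangle under $(\Phi,\sigma)$. Consequently there is a triangulated equivalence $F\colon\D(\Lambda)\to\Ho(\C)$ with $\pi_*\circ F\cong H_*$.
\end{theo}

\begin{proof}
Images of standard triangles are distinguished by Proposition \ref{formula}. Conversely, a distinguished triangle is isomorphic to the triangle of some arrow $\bY$. Choose a cell resolution of $\pi_*\bY$ by Lemma \ref{res}. The resulting arrow $\bX$ is isomorphic to $\bY$ by Lemma \ref{real}, so Proposition \ref{formula} applies.

Hence the triangulation of $(\B,\Sigma)$ transported from $\Ho(\C)$ along the equivalence of Proposition \ref{bous} is the same for every $\C$. In particular, $\D(\Lambda)$ and $\Ho(\C)$ are both triangulated equivalent to $\B$ with this triangulation, compatibly with the functors to modules.
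\end{proof}

Taking for $\C$ the category of $R$-modules proves Theorem \ref{theo2}.

\subsection{Examples}

\begin{exmp}\label{exKU}
The homotopy rings of $KU$ and $KU_{(p)}$ are $k[u,u^{-1}]$ with $|u|=2$, where $k=\Z$ or $k=\Z_{(p)}$. The even modules and the odd modules each form a category equivalent to that of $k$-modules. So the graded global dimension is one, and Theorem \ref{theo2} applies.
\end{exmp}

\begin{exmp}
For odd $p$, the homotopy rings of $KO_{(p)}$ and $E(1)$ are Laurent polynomial rings over $\Z_{(p)}$ on one generator of positive even degree. For connective Morava $K$-theory we have $\pi_*k(n)=\mathbb F_p[v_n]$ with $|v_n|=2(p^n-1)$. Theorem \ref{theo2} applies to all of these. This recovers \cite[Theorem 2]{Pat17} and adds the case of $k(1)$ at $p=2$, which is left open there.
\end{exmp}

\section{The derived category of $KU$}\label{secKU}

It remains to pass from one triangulated equivalence to all equivalences compatible with homotopy groups. Let $k$ be $\Z$ or $\Z_{(p)}$, and let $\Lambda=k[u,u^{-1}]$.

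\subsection{Natural automorphisms of $\Ext$}

\begin{lem}\label{extaut}
Every natural automorphism $\lambda$ of the bifunctor $\Ext^1_k(-,-)$ is multiplication by a unit of $k$.
\end{lem}

\begin{proof}
Let $D$ be a divisible $k$-module and $z$ the class of a free resolution $0\to K\to L\to D\to0$. For divisible $D'$ we have $\Hom(D',L)=0$, so there is an exact sequence
\[0\to\Hom(D',D)\xto{f\mapsto f^*z}\Ext^1_k(D',K)\to\Ext^1_k(D',L).\]
Taking $D'=D$ shows that $\lambda z=c_D^*z$ for a unique endomorphism $c_D$ of $D$. Every class in $\Ext^1_k(D,N)$ is a pushout of $z$, so $\lambda=c_D^*$ on $\Ext^1_k(D,-)$. For $f\colon D'\to D$, the equation $f^*\lambda z=\lambda f^*z$ now gives $c_Df=fc_{D'}$.

Let $c$ be the rational number $c_{\QQ}$. The projection $\QQ\to\QQ/k$ shows that $c\in k$. Every element of $D$ lies in the image of a map from $\QQ$, so $c_D=c$. Any $k$-module $M$ embeds in a divisible module $D$, and $\Ext^1_k(D,N)\to\Ext^1_k(M,N)$ is onto. Hence $\lambda=c$. The same argument for $\lambda^{-1}$ shows that $c$ is a unit.
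\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{theo1}]
The first assertion is Example \ref{exKU}. For the second, Theorem \ref{general} lets us regard $F$ as a self-equivalence of $\B$ which commutes with the functor $(a,x)\mapsto a$ up to natural isomorphism. The functor $F$ is additive and preserves parity, and a morphism between objects of the same parity is just a homomorphism. After replacing $F$ by an isomorphic functor, we may therefore assume that it fixes all objects and all morphisms $(a,0)$.

Then $F(0,x)=(0,\lambda x)$ for a natural automorphism $\lambda$ of $\Ext^1(M[1],N)$. By Lemma \ref{extaut} there are units $c_0,c_1\in k$ with $\lambda=c_0$ for even $M$ and $\lambda=c_1$ for odd $M$. Let $\alpha_M\colon M[1]\to M[1]$ be $c_0^{-1}$ on $M_\ev[1]$ and $c_1^{-1}$ on $M_\od[1]$. Since morphisms $(0,x)$ reverse parity, $\alpha$ is a natural isomorphism $F\Sigma\cong\Sigma F$.

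Applying $(F,\alpha)$ to a standard triangle multiplies the two components of $\theta^n$ by the following units:
\[\begin{array}{c|cccccc}
n&-3&-2&-1&0&1&2\\\hline
\pa&1&1&c_0^{-1}&1&1&c_1^{-1}\\
x^n&c_1&c_1&1&c_0&c_0&1
\end{array}\]
In the complexes $B$, $P$ and $M$, rescale the differential on the even part in position $n$ by the entry in the row $\pa$, and extend periodically. The result is again a cell resolution of an exact periodic complex. The definition of $w^n$ inverts, up to shift, the differentials on the even parts in positions $n-1$ and $n-2$. So the rescaling multiplies $x^n$ exactly by the entry in the last row. Hence $(F,\alpha)$ takes standard triangles to standard triangles, and it is triangulated by Theorem \ref{general}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKS04}
\textbf{D. Benson, H. Krause, S. Schwede}, {\it Realizability of modules over Tate cohomology}, Trans. Amer. Math. Soc., \textbf{356}, (2004), 3621--3668.

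\bibitem{Ben}
\textbf{R. Bentmann}, {\it Homotopy-theoretic E-theory and n-order}, J. Homotopy Relat. Struct., \textbf{9}, (2014), 455--463.

\bibitem{Bon}
\textbf{A. Bonkat}, {\it Bivariante $K$-Theorie f\"ur Kategorien projektiver Systeme von $C^*$-Algebren}, Ph.D. thesis, M\"unster, (2002).

\bibitem{B85}
\textbf{A. K. Bousfield}, {\it On the homotopy theory of $K$-local spectra at an odd prime}, Amer. J. Math., \textbf{107}, (1985), 895--932.

\bibitem{B90}
\textbf{A. K. Bousfield}, {\it A classification of $K$-local spectra}, J. Pure Appl. Alg., \textbf{66}, (1990), 121--163.

\bibitem{BJS}
\textbf{U. Bunke, M. Joachim, S. Stolz}, {\it Classifying spaces and spectra representing the $K$-theory of a graded $C^*$-algebra}, High-dimensional manifold topology, World Sci. Publishing, (2003), 80--114.

\bibitem{DEKM}
\textbf{I. Dell'Ambrogio, H. Emerson, T. Kandelaki, R. Meyer}, {\it A functorial equivariant $K$-theory spectrum and an equivariant Lefschetz formula}, arXiv:1104.3441, (2011).

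\bibitem{F96}
\textbf{J. Franke}, {\it Uniqueness theorems for certain triangulated categories possessing an Adams spectral sequence}, $K$-theory Preprint Archives 139, (1996).

\bibitem{G99}
\textbf{J. P. C. Greenlees}, {\it Rational $S^1$-equivariant stable homotopy theory}, Mem. Amer. Math. Soc., \textbf{138}, No. 661, (1999).

\bibitem{Hub}
\textbf{A. Hubery}, {\it Characterising the bounded derived category of an hereditary abelian category}, arXiv:1612.06674, (2016).

\bibitem{HA}
\textbf{J. Lurie}, {\it Higher algebra}, (2017).

\bibitem{Mah}
\textbf{S. Mahanta}, {\it Colocalizations of noncommutative spectra and bootstrap categories}, Adv. Math., \textbf{285}, (2015), 72--100.

\bibitem{MN}
\textbf{R. Meyer, R. Nest}, {\it $C^*$-algebras over topological spaces: filtrated $K$-theory}, Canad. J. Math., \textbf{64}, (2012), 368--408.

\bibitem{Pat12}
\textbf{I. Patchkoria}, {\it On the algebraic classification of module spectra}, Algebr. Geom. Topol., \textbf{12}, (2012), 2329--2388.

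\bibitem{Pat17}
\textbf{I. Patchkoria}, {\it The derived category of complex periodic $K$-theory localized at an odd prime}, Adv. Math., \textbf{309}, (2017), 392--435; arXiv:1603.04681.

\bibitem{PP}
\textbf{I. Patchkoria, P. Pstr\k{a}gowski}, {\it Adams spectral sequences and Franke's algebraicity conjecture}, arXiv:2110.03669, (2021).

\bibitem{Pst}
\textbf{P. Pstr\k{a}gowski}, {\it Chromatic homotopy is algebraic when $p>n^2+n+1$}, arXiv:1810.12250, (2018).

\bibitem{W98}
\textbf{J. J. Wolbert}, {\it Classifying modules over $K$-theory spectra}, J. Pure Appl. Alg., \textbf{124}, (1998), 289--323.

\end{thebibliography}

\end{document}
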